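# A polarization threshold for colliding plateau-shaped solitons in a cubic-quintic medium

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The collision of two plateau-shaped steady-state pulses (SSP) of nearly circular, opposite polarizations is studied analytically for large velocities ±Ω. Each pulse has an arbitrarily small fraction ε² of its energy in the counter-rotating mode. We prove that the outcome changes at the plateau length (4/9)Ω ln(1/ε), to leading order in ε. Shorter pulses emerge nearly circular. Longer pulses produce bright, elliptically polarized secondary waves, which leave in both directions and hold a share of at least c/ln(1/ε) of the energy at all further propagation distances.

## 1. INTRODUCTION

A medium with focusing cubic and defocusing quintic nonlinearities supports pulses with an arbitrarily long flat top. Elyutin [1] simulated their collisions in the two-mode model of [2]. He found that plateau-shaped pulses of opposite circular polarizations collide inelastically and give rise to elliptically polarized solitary waves. The evidence was numerical, and the stability of these waves in further propagation was left unproved.

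Later studies of flat-top collisions [3,4] also rely on simulation, and the radiation caused by a weak quintic term has been calculated by perturbation theory [5]. The closest rigorous results concern scalar equations. Fast solitons of fixed size pass through each other almost unchanged, on a time scale logarithmic in the velocity [6]. The splitting of a small soliton on a large one has been followed over a long finite time [7], and certain slow collisions of equal solitons are almost elastic [8]. We know of no proof that such a collision creates a large and permanent elliptically polarized component.

In this paper we give such a proof for the model of [1] and locate the threshold. First we construct stable plateau-shaped SSPs of any ellipticity. Secondly, we show that a fast collision of long pulses is governed by a hyperbolic system for the polarization, and that this system amplifies a small ellipticity. Finally, we show that the mixing of the modes cannot be undone later.

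The amplification mechanism is the polarization instability of counterpropagating waves, known for Kerr media [9,10]. We use the variational stability argument of [11], Strichartz estimates at high velocity as in [12], and the usual passage from linear to nonlinear instability [13]. The last step is related to the monotonicity of localized momentum in [14], but here the field is far from any sum of solitons. We therefore choose the localization by touching with a parabola, a device from the theory of viscosity solutions [15]. Virial weights adapted to the solution also occur in recent work on collapse [16].

## 2. STEADY-STATE SOLUTIONS OF THE VECTOR CUBIC-QUINTIC NLS

We write $t,x$ for the variables $\zeta,\tau$ of [1] and speak of them as time and position. With the coefficients α=2, β=3 given there, the circular components $U=(u,w)$ satisfy

$$iu_t+\tfrac12u_{xx}+(|u|^2+3|w|^2)u-(|u|^4+4|u|^2|w|^2+2|w|^4)u=0\tag{1}$$

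and the same equation with $u,w$ interchanged. Put $a=|u|^2$, $b=|w|^2$, $n=a+b$. Then $iU_t+\frac12U_{xx}=N(U)$, where $N(U)=(V_au,V_bw)$ and

$$V=-\frac{n^2}{2}+\frac{n^3}{3}-(2-n)ab .\tag{2}$$

The energies $\int a$, $\int b$ and the Hamiltonian $K+\int V$, with $K=\frac12\|U_x\|^2$, are conserved. Here $\|\cdot\|$ is the $L^2$ norm. By the standard theory [17], $H^1$ solutions are global, and the properties $U\in H^2$ and $xU\in L^2$ persist.

With $z=b/n$ and $s=z(1-z)$,

$$\frac Vn=\left(s+\tfrac13\right)(n-\nu(z))^2-\gamma(z),\qquad \nu=\frac{s+1/4}{s+1/3},\qquad \gamma=\frac{(s+1/4)^2}{s+1/3}.\tag{3}$$

Thus $3/4\le\nu\le6/7$ and $V\ge-3n/7$. Since $\gamma_s\ge15/16$ and $0<\gamma_{ss}\le3/8$, we have $\gamma''(z)=(1-2z)^2\gamma_{ss}-2\gamma_s\le-3/2$.

Fix $\varepsilon\in(0,1)$, let $l(z)$ be the tangent to $\gamma$ at $z=\varepsilon^2$, and set

$$\rho=\nu(\varepsilon^2)=\tfrac34+O(\varepsilon^2),\qquad q_*=\sqrt\rho\,\big(\sqrt{1-\varepsilon^2},\,\varepsilon\big),\qquad W=V+l(0)a+l(1)b .$$

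By (3), $W\ge n[\frac13(n-\nu(z))^2+\frac34(z-\varepsilon^2)^2]$. As a function of $q=(|u|,|w|)$, therefore, $W$ vanishes only at $0$ and $q_*$, and

$$W\ge c\min(|q|^2,|q-q_*|^2).\tag{4}$$

**Proposition 1.** *For large $L$, the conserved functional $\mathcal L=K+\int W$ attains its minimum under the constraint $\|U\|^2=\rho L$. The set of minimizers is orbitally stable in $H^1$ and contains elements with nonnegative components. Each such element $Q$ is the profile of an SSP and, after a translation, satisfies*

$$|Q-q_*\mathbf 1_{[0,L]}|\le Ce^{-c\,\mathrm{dist}(x,\{0,L\})}+\frac CL\mathbf 1_{[0,L]},\qquad \|Q'\|_{H^1}\le C,\tag{5}$$

*with constants independent of $L$.*

*Proof.* Let $m=\rho L$ and let $\mu$ be the constrained infimum. Let $d$ be the infimum of $\mathcal L$ over fronts, that is, paths in the nonnegative quadrant from $0$ to $q_*$. Joining two almost optimal fronts by a constant plateau gives $\mu\le2d+o(1)$ as $L\to\infty$.

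A minimizing sequence $U_k$ is bounded in $H^1$. It cannot tend to zero uniformly, for then $\mu\ge cm$ by (4). After translations, a subsequence therefore has a weak limit $U\ne0$. Stretching $x$ shows that $\mathcal L(Y)>\mu\|Y\|^2/m$ whenever $0<\|Y\|^2<m$. If $\|U\|^2<m$, this contradicts the Brezis–Lieb splitting $\mathcal L(U_k)=\mathcal L(U)+\mathcal L(U_k-U)+o(1)$. Hence minimizing sequences are precompact up to translation, which gives existence and stability as in [11].

Taking moduli does not increase $\mathcal L$. A nonnegative minimizer solves

$$Q''=\nabla W(Q)-2\lambda Q,\qquad \tfrac12|Q'|^2=W(Q)-\lambda|Q|^2 .\tag{6}$$

Thus $(Q_1e^{i(l(0)-\lambda)t},Q_2e^{i(l(1)-\lambda)t})$ solves (1). Integrating the second relation gives $|\lambda|\le C/L$. Since $\int\sqrt{2W}\,|Q'|\le\mu$, the profile is uniformly bounded. By (4) and $m\to\infty$, it passes within $o(1)$ of $q_*$.

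Let $0$ and $L'$ be the first and last points where $|Q|=|q_*|/2$. Then $L'\to\infty$. Along a subsequence, $Q$ and $Q(L'+\cdot)$ converge locally uniformly to paths of finite action. These tend to $0$ at their outer ends, and to $0$ or $q_*$ at their inner ends.

If an inner limit were $0$, we could cut $Q$ into two loops with endpoints near $0$. One would pass near $q_*$ and cost almost $2d$ at least. The other would reach the level $|q_*|/2$ and cost a fixed positive amount. This contradicts $\mu\le2d+o(1)$.

So both limits are fronts, and together they exhaust the action. Outside fixed neighbourhoods of $0$ and $L'$, the profile is then as close as we wish to $q_*\mathbf 1_{[0,L']}$. In these regions (4) and (6) give

$$(|Q|^2)''\ge c|Q|^2\ \text{ outside the plateau},\qquad (|Q-q_*|^2)''\ge c|Q-q_*|^2-C\lambda^2\ \text{ on it}.$$

The maximum principle gives the first bound in (5) with endpoints $0,L'$. The constraint then gives $L'=L+O(1)$. The second bound follows from (6) and $\mu\le C$. ∎

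## 3. THE THRESHOLD OF INELASTIC INTERACTION

The system is invariant under the reflection $U^\sharp(x)=(w(-x),u(-x))$. We launch an SSP of Proposition 1 against its mirror image:

$$U(x,0)=P(x)+P^\sharp(x),\qquad P(x)=Q(x+\Omega+L)e^{i\Omega x},\qquad L=\Omega T .\tag{7}$$

Then $U=U^\sharp$ for all $t$. The plateaus overlap for $1<t<1+T$. The total energy is $M=\|U\|^2=2\rho T\Omega+o(1)$. For large Ω the initial overlap of the modes obeys $\int|u|^2|w|^2\le\varepsilon^2M$.

**Theorem.** *Let $T=\frac49\kappa\ln(1/\varepsilon)$ with $\kappa>0$, $\kappa\ne1$. There are $c,C,\varepsilon_0>0$, depending only on κ, such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) If $\kappa<1$, then for each fixed $t>1+T$ and all sufficiently large Ω,*

$$\int_{x>0}|w|^2dx\le C\varepsilon^{2(1-\kappa)}M .\tag{8}$$

*(b) If $\kappa>1$, there are $t_0,\Omega_0$, depending on κ and ε, such that for all $\Omega\ge\Omega_0$ and all $t\ge t_0$,*

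$$\int_{x>0,\ \frac3{14}<n<\frac32}|u|^2|w|^2dx\ge\frac{c\,M}{\ln(1/\varepsilon)} .\tag{9}$$

*For all sufficiently large $t$, the condition $x>0$ in (9) can be replaced by $x>\Omega t/2$.*

The mirror statements hold for $x<0$. The region in (9) has intensity bounded below, so dispersing radiation does not contribute. In that region $ab\le\frac32\min(a,b)$. Hence even the locally weaker mode holds a share of at least $c/\ln(1/\varepsilon)$ of the energy for ever, against about ε² before the collision. Linear polarization is counted as a limiting case of elliptical.

The theorem needs $\varepsilon>0$ and large Ω, so it does not cover the particular runs of [1], with exactly circular pulses and $\Omega\le1$. Nor does it count the secondary waves or assert that they converge to SSPs.

## 4. FAST INTERACTION OF LONG PULSES

In this section ε, $T$ and a time interval $[0,t_0]$ are fixed, and $\Omega\to\infty$. Constants do not depend on Ω. We pass to subsequences freely, since it suffices to prove the theorem along a subsequence of any sequence of velocities and minimizers.

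Put $E_k=\exp(ik\Omega x-i\Omega^2t/2)$. For $X,Y\in\mathbb C^2$ define polynomials $N_k$ by

$$N(XE_1+YE_{-1})=\sum_{k=\pm1,\pm3,\pm5}N_k(X,Y)E_k .$$

Then $N_{-1}(X,Y)=N_1(Y,X)$, $N_1(0,Y)=0$ and $N_1=\partial\bar V/\partial\bar X$, where $\bar V(X,Y)$ is the mean of $V(Xe^{i\phi}+Ye^{-i\phi})$ over $\phi$. With $y=x/\Omega$, consider the bulk system

$$i(\partial_t+\partial_y)A=N_1(A,B),\qquad i(\partial_t-\partial_y)B=N_1(B,A),\tag{10}$$

with $A(y,0)=q_*\mathbf 1_{[-1-T,-1]}$ and $B=A^\sharp$.

The function $\bar V$ is invariant under separate phase rotations of $X$ and $Y$, so $|A|$ and $|B|$ are constant along their characteristics. Integration along characteristics gives a global solution. Each of $A,B$ is supported in a strip and is continuous there, with intensity ρ. Both are smooth up to the boundary in each cell cut out by the four edges of the strips.

Let $\|\cdot\|_*$ be the norm of $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ on $[0,t_0]$.

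**Proposition 2.** *There are uniformly bounded functions $U_{\rm app}$ such that*

$$\sup_{t\le t_0}\|U_{\rm app}-AE_1-BE_{-1}\|\le C,\qquad \|U-U_{\rm app}\|_*\to0 .\tag{11}$$

*Proof. Edge layers.* Consider an edge $y=t+y_j$ of $A$, $j=1,2$, and put $\xi_j=x-\Omega(t+y_j)$. Let $a_j(t)$ be the inner boundary value of $A$ on the edge and $\beta_j(t)$ the value of $B$. Let $H_j(\xi)$ be the indicator of the half-line on the plateau side. The function $\beta_j$ is smooth except for two jumps, and $ia_j'=N_1(a_j,\beta_j)$. We solve

$$i\partial_t\Phi_j+\tfrac12\partial_\xi^2\Phi_j=N_1(\Phi_j,\beta_j(t)),\tag{12}$$

starting from the subsequential limit of the corresponding edge of $Q$.

To see that the solution is global, write $\Phi_j=\chi a_j+\psi$, where χ is a smooth step equal to $H_j$ for $|\xi|\ge1$. Then

$$i\psi_t+\tfrac12\psi_{\xi\xi}=\partial\mathcal V/\partial\bar\psi+e,\qquad\psi(0)\in H^1 .$$

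Here $e=N_1(\chi a_j,\beta_j)-\chi N_1(a_j,\beta_j)-\frac12\chi''a_j$ has compact support. The potential $\mathcal V$ is $\bar V(\chi a_j+\psi,\beta_j)$ without its terms of degree 0 and 1 in ψ. Its coefficients are bounded and its sextic part is at least $|\psi|^6/3$. For large $C$ the quantity

$$\int\Big(\tfrac12|\psi_\xi|^2+\mathcal V+2\,\mathrm{Re}\,\bar e\cdot\psi+C|\psi|^2\Big)d\xi+C$$

therefore controls $1+\|\psi\|_{H^1}^2+\int|\psi|^6$. Between the jumps of $\beta_j$, its derivative is at most a constant times $1+\int(|\psi|^2+|\psi|^6)$. Gronwall's inequality, restarted at each jump, gives $\psi\in C([0,t_0];H^1)$.

Define

$$X=A(x/\Omega,t)+\sum_j(\Phi_j-a_jH_j)(\xi_j,t),\qquad U_{\rm app}=XE_1+X^\sharp E_{-1}.$$

This function is bounded and satisfies the first part of (11). By (5), $\|U(0)-U_{\rm app}(0)\|\to0$.

*The residual.* Put $g_{kj}(\xi,t)=N_k(\Phi_j,\beta_j)-N_k(a_jH_j,\beta_j)$. These functions belong to $L^1_tL^2_\xi$ and do not depend on Ω. Equations (10) and (12) give, in distributions,

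$$i(\partial_t+\Omega\partial_x)X+\tfrac12X_{xx}=N_1(A,B)+\sum_jg_{1j}(\xi_j,t)+\tfrac12\partial_x^2\Big(A-\sum_ja_jH_j\Big).$$

The expression in the last bracket is continuous and piecewise smooth in $y$. Its second $x$-derivative is thus a measure of mass $O(1/\Omega)$.

Except at three values of $t$, the distances between the four edges tend to infinity with Ω. At fixed $\xi_j$ we then have $A\to a_jH_j$ and $B\to\beta_j$. Dominated convergence, first in $x$ and then in $t$, gives

$$N_k(X,X^\sharp)=N_k(A,B)+\sum_jg_{kj}(\xi_j,t)+(\text{mirror edge terms})+o(1)\quad\text{in }L^1_tL^2_x .$$

Apart from these small terms, the residual of $U_{\rm app}$ in (1) consists of:

- the edge terms $g_{kj}(\xi_j,t)E_k$ with $k\ne1$, and their mirror images;
- the bulk harmonics $N_k(A,B)E_k$ with $|k|\ge3$.

Let $\mathcal Dh=\int_0^te^{i(t-s)\partial_x^2/2}h(s)\,ds$. The Strichartz estimates [17] read

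$$\|e^{it\partial_x^2/2}h_0\|_*\le C\|h_0\|,\qquad \|\mathcal Dh\|_*\le C\min\big(\|h\|_{L^1_tL^2_x},\|h\|_{L^{4/3}_tL^1_x}\big).\tag{13}$$

By mollification, measures are allowed in place of $L^1_x$. This disposes of the small terms.

For an edge term, (13) and density allow us to assume that the Fourier transform $\hat g(\eta,t)$ is smooth, with compact support away from $\eta=0$. At frequency $k\Omega+\eta$, the transform of $\mathcal D(gE_k)$ has modulus

$$\Big|\int_0^te^{is\Theta}\hat g(\eta,s)\,ds\Big|,\qquad \Theta=\tfrac12(k^2-1)\Omega^2+(k-1)\Omega\eta+\tfrac12\eta^2 .$$

Since $k\neq1$, we have $|\Theta|\ge c\Omega$ on the support. Integration by parts gives $\|\mathcal D(gE_k)\|_*=O(1/\Omega)$.

For a bulk harmonic, $h=N_k(A,B)$ is bounded, has support of length $O(\Omega)$ and vanishes near $t=0$. Its derivatives $h_x$ and $h_t$ are measures in $x$ of masses $O(1)$ and $O(\Omega)$. Let $\tilde h$ be its mollification in $x$ on the scale $1/\Omega$, so that $\|h-\tilde h\|=O(\Omega^{-1/2})$. Then

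$$(i\partial_t+\tfrac12\partial_x^2)(\tilde hE_k)=\tfrac12(1-k^2)\Omega^2\tilde hE_k+\big(i\tilde h_t+ik\Omega\tilde h_x+\tfrac12\tilde h_{xx}\big)E_k ,$$

and the last bracket is $O(\Omega)$ in $L^1_x$. Applying $\mathcal D$ gives $\|\mathcal D(\tilde hE_k)\|_*=O(1/\Omega)$. Thus $\mathcal D$ of the whole residual tends to zero.

*The error.* For $r=U-U_{\rm app}$ we have $|N(U)-N(U_{\rm app})|\le C(|r|+|r|^5)$. On an interval $[t',t'+\delta]$, (13) gives

$$\|r\|_*\le C\big(\|r(t')\|+o(1)+\delta\|r\|_*+\|r\|_*^5\big).$$

Fix δ with $C\delta<1/2$. A continuity argument on finitely many such intervals proves (11). ∎

We also need to know how well the outgoing waves are separated.

**Lemma 1.** *For $4(T+3)\le t\le t_0$,*

$$\|U_x-i\Omega U\|_{L^2(x>-3\Omega t/4)}+\|U_x+i\Omega U\|_{L^2(x<3\Omega t/4)}\le C .\tag{14}$$

*In particular, $\Omega U$ and $U_x$ are bounded in $L^2(|x|<3\Omega t/4)$.*

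*Proof.* By translation and phase invariance, $Z_1=U_t+\frac i2\Omega^2U$ and $Z_2=U_x-i\Omega U$ solve the linearized equation. Its potential is bounded by $g(t)=C(1+\|U\|_\infty^4)$, and $\int_0^{t_0}g\le C$ by (11).

Now $Z_1=\frac i2(U_{xx}+\Omega^2U)-iN(U)$, and $\|Z_1(0)\|\le C\Omega$ by (5). Gronwall's inequality gives $\|Z_1(t)\|\le C\Omega$. Since $\|N(U)\|\le g\sqrt M$, it follows that $\int_0^{t_0}\|U_{xx}+\Omega^2U\|\,dt\le C\Omega$.

Let $\chi=\chi_0(x/\Omega+t-T-2)$, where $\chi_0$ rises smoothly from 0 to 1 on $[0,1]$. Then $\|\chi Z_2(0)\|\le C$ by (5). Using $\chi_t=\Omega\chi_x$ and $(\partial_x+i\Omega)Z_2=U_{xx}+\Omega^2U$, we obtain

$$\frac d{dt}\|\chi Z_2\|^2\le\int(\chi^2)_x\,\mathrm{Im}\big[\bar Z_2\cdot(U_{xx}+\Omega^2U)\big]dx+2g\|\chi Z_2\|^2 .$$

As $|(\chi^2)_x|\le C\chi/\Omega$, Gronwall's inequality gives $\|\chi Z_2\|\le C$. This bounds the first term of (14), and the second is its mirror image. ∎

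## 5. GROWTH OF ELLIPTICITY IN THE INTERACTION REGION

In this section constants depend only on κ, and ε is small. For $t>1+T$ the moduli $|A_1|,|A_2|$ are transported without change.

**Proposition 3.** *Let $t>1+T$. If $\kappa<1$, then $|A_2|\le C\varepsilon^{1-\kappa}$. If $\kappa>1$, then $\mathcal I:=\int|A_1A_2|^2dy\ge c$.*

*Proof.* Since $V$ is cubic in $(a,b)$, averaging gives exactly

$$\bar V(A,B)=V+V_{aa}|A_1B_1|^2+V_{bb}|A_2B_2|^2+2V_{ab}\,\mathrm{Re}(A_1\bar B_1\bar A_2B_2).$$

The right side is evaluated at $a=|A_1|^2+|B_1|^2$, $b=|A_2|^2+|B_2|^2$, with $V_{aa}=2a+4b-1$, $V_{bb}=4a+2b-1$ and $V_{ab}=4n-3$.

In the variables $\sigma=(t-1+y)/2$, $\tau=(t-1-y)/2$, the interaction region is the square $[0,T/2]^2$. Put $f_A=\bar A_1A_2$ and $S_A=|A_1|^2-|A_2|^2$, so that $S_A^2+4|f_A|^2=\rho^2$, and likewise for $B$. In the square, (10) gives

$$\begin{aligned}i\partial_\sigma f_A&=[(4\rho-2)S_A-(2\rho+1)S_B]f_A+(8\rho-3)S_Af_B,\\ i\partial_\tau f_B&=[(4\rho-2)S_B-(2\rho+1)S_A]f_B+(8\rho-3)S_Bf_A .\end{aligned}\tag{15}$$

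Before the pulses enter the square, $S_A=-S_B=\rho(1-2\varepsilon^2)$. There $f_A$ and $f_B$ rotate as $e^{-i\omega_0t}$ and $e^{i\omega_0t}$, with $\omega_0=(\rho-2)\rho(1-2\varepsilon^2)$. Define

$$G=\rho(8\rho-3)=\tfrac94+O(\varepsilon^2),\qquad \delta=\rho(6\rho-1),\qquad \omega=\delta+\omega_0=\tfrac{27}{16}+O(\varepsilon^2).$$

Substitute $f_A=e^{i\delta(\tau-\sigma)}F$ and $f_B=ie^{i\delta(\tau-\sigma)}\tilde F$. As long as these functions stay small, $S_A$ and $S_B$ keep their signs, and (15) becomes

$$F_\sigma=G\tilde F+R_1,\qquad \tilde F_\tau=GF+R_2,\qquad |R_{1,2}|\le C(|F|+|\tilde F|)^3 .\tag{16}$$

The data are $F(0,\tau)=f_0e^{-i\omega\tau}$ and $\tilde F(\sigma,0)=-i\bar f_0e^{i\omega\sigma}$, with $|f_0|=\rho\varepsilon\sqrt{1-\varepsilon^2}$.

*The linear problem.* Let $I_0,I_1$ be the modified Bessel functions, $Z=2G\sqrt{\sigma\tau}$ and $I(\sigma,\tau)=I_0(Z)$. Without $R_{1,2}$ the solution is

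$$F_{\rm lin}=F(0,\tau)+\int_0^\tau I_\tau(\sigma,\tau-s)F(0,s)\,ds+G\int_0^\sigma I(\sigma-s,\tau)\tilde F(s,0)\,ds,\tag{17}$$

with a symmetric formula for $\tilde F_{\rm lin}$. The two kernels are nonnegative, with integrals $I_0(Z)-1$ and $\sqrt{\sigma/\tau}\,I_1(Z)$.

Take $r\in[1,\kappa+1]$ and put $\theta=G(\sigma/r+r\tau)$. The numbers $I_0(Z)$ and $r^{-1}\sqrt{\sigma/\tau}\,I_1(Z)$ are Fourier coefficients in $\phi$ of $\exp[G(\sigma e^{i\phi}/r+r\tau e^{-i\phi})]$. This function has modulus $e^{\theta\cos\phi}$, so both are at most $I_0(\theta)$. Therefore

$$|F_{\rm lin}|+|\tilde F_{\rm lin}|\le C_1\Gamma(\theta),\qquad \Gamma(\theta)=\varepsilon e^\theta(4+\theta)^{-1/2}.\tag{18}$$

*The nonlinear correction.* Since $\Gamma'/\Gamma\ge7/8$,

$$\frac Gr\int_0^\sigma\Gamma^3d\sigma'\le\frac8{21}\Gamma^3,\qquad Gr\int_0^\tau\Gamma^3d\tau'\le\frac8{21}\Gamma^3 .$$

Suppose that Γ is small and $|F|+|\tilde F|\le2C_1\Gamma$ on the part $\theta\le\theta_0$ of the square. Let Δ be the supremum there of $\Gamma^{-3}\max(|F-F_{\rm lin}|,\,r|\tilde F-\tilde F_{\rm lin}|)$. Integrating (16) gives $\Delta\le\frac8{21}\Delta+C$. Continuity in $\theta_0$ now shows that, for any sufficiently small $\eta>0$ independent of ε,

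$$|F-F_{\rm lin}|+|\tilde F-\tilde F_{\rm lin}|\le C\Gamma^3\quad\text{wherever }\Gamma\le\eta .\tag{19}$$

*The case $\kappa<1$.* Take $r=1$. Then $\Gamma\le\varepsilon e^{GT}\le C\varepsilon^{1-\kappa}$ on the whole square. Hence $|f_A|\le C\varepsilon^{1-\kappa}$ and $S_A>0$, which proves the claim.

*The case $\kappa>1$.* Define $Z_*$ by $\Gamma(Z_*)=\eta$, so that $Z_*\sim\ln(1/\varepsilon)$. Take $r=GT/Z_*$, which tends to κ as $\varepsilon\to0$, and put $\tau_*=T/(2r^2)$. At the point $(T/2,\tau_*)$ of the outgoing side we have $\theta=Z=Z_*$. On the segment $\sigma=T/2$, $\tau_*-1\le\tau\le\tau_*$, it follows that $\Gamma\le\eta$ and $|f_0|I\ge c\eta$.

Divide the kernels in (17) by $I(\sigma,\tau)$. As $\varepsilon\to0$, the asymptotics $I_{0,1}(Z)\sim e^Z/\sqrt{2\pi Z}$ show that they tend pointwise to $G\kappa e^{-G\kappa s}$ and $Ge^{-Gs/\kappa}$. Their integrals tend to 1 and κ, which are the integrals of these limits. By Scheffé's lemma they converge in $L^1$. Uniformly on the segment, therefore,

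$$\frac{F_{\rm lin}}{I}=\frac{G\kappa f_0}{G\kappa+i\omega}-\frac{iG\kappa\bar f_0}{G-i\omega\kappa}+o(\varepsilon).$$

The two terms cannot cancel, because

$$|G\kappa+i\omega|^2-|G-i\omega\kappa|^2=(G^2-\omega^2)(\kappa^2-1)\ge c>0 .$$

With (19) this gives $|f_A|\ge c\eta-C\eta^3$ on the segment, where $c,C$ do not depend on η. Fix η small. Since $\mathcal I=2\int_0^{T/2}|f_A(T/2,\tau)|^2d\tau$, the claim follows. ∎

For fixed $t>1+T$, (11) gives $\int_{x>0}|w|^2=\Omega\int|A_2|^2dy+O(\sqrt\Omega)$. This proves part (a) of the Theorem.

## 6. FURTHER PROPAGATION OF THE SECONDARY WAVES

By (2), mixing the modes lowers $\int V$. They could separate again only at the expense of $K$, that is, if the two outgoing groups slowed each other down. The next lemma limits this effect for all time.

Fix an even $h\in C_c^\infty(-1,1)$ with $\int h^2=2$, and let $\varphi(z)=\frac12\int|z-s|h^2(s)\,ds$. Then $\varphi''=h^2$ and $\varphi(z)=|z|$ for $|z|\ge1$. The function $\varphi-z\varphi'$ takes values in $[0,1]$ and vanishes for $|z|\ge1$. For $\Lambda>0$ put

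$$\mathcal F(v,t)=\int R\,\varphi(z)\,n\,dx-\frac{\Lambda v^2t}{2},\qquad R=\sqrt t,\quad z=\frac{x-vt}{R},\qquad \Psi(t)=\max_v\mathcal F(v,t).$$

For each $t$ choose any maximizer $v$. With $j=\mathrm{Im}(\bar U\cdot U_x)$, define

$$\vartheta=\varphi'(z),\qquad D=\int\vartheta n\,dx,\qquad J(t)=\int\vartheta j\,dx+\frac{D^2}{2\Lambda}.$$

The condition $\mathcal F_v=0$ reads $D=-\Lambda v$, so $|v|\le M/\Lambda$.

**Lemma 2.** *There is an absolute constant $C_0$ such that, for every $H^1$ solution with $xU\in L^2$ and all $t\ge t_1>0$,*

$$J(t)\ge J(t_1)-\frac{C_0(1+\Lambda)^3}{t_1}.\tag{20}$$

*The right side is also a lower bound for $\liminf_{t\to\infty}\Psi(t)/t$.*

*Proof.* Let $m$ be the energy in the window $|z|\le1$ at a maximizer. Comparing $v$ with $v\pm2R/t$ gives

$$R\int[\varphi(z+2)+\varphi(z-2)-2\varphi(z)]\,n\,dx\le4\Lambda .$$

The bracket is nonnegative, and it is at least 2 in the window. Hence $m\le2\Lambda/\sqrt t$.

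The local conservation laws are

$$n_t+j_x=0,\qquad j_t+\big(|U_x|^2-\tfrac14n_{xx}+p\big)_x=0,\qquad p=aV_a+bV_b-V\ge-n^2 .$$

Differentiating $\mathcal F$ twice at fixed $v$ gives

$$\mathcal F_{tt}=\int\Big\{\frac{h^2}{R}\Big(|U_x-i(v+R'z)U|^2+p\Big)+R''(\varphi-z\varphi')n-\frac{\varphi''''}{4R^3}n\Big\}dx .\tag{21}$$

The squared modulus here is at least $(|U|_x)^2$. From $\|f\|_\infty^2\le\|f\|\|f_x\|$ we have

$$\int h^2n^2\le m\,\|hU\|_\infty^2\le Cm^{3/2}\big\|h|U|_x\big\|+\frac{Cm^2}{R}\le\big\|h|U|_x\big\|^2+C\Big(m^3+\frac{m^2}R\Big).$$

At a maximizer, therefore,

$$\mathcal F_{tt}\ge-C\Big(\frac{m^3}R+\frac{m^2}{R^2}+\frac m{R^3}\Big)\ge-\frac{C_*}{t^2},\qquad C_*=C_0(1+\Lambda)^3,\quad C_0\ge1 .$$

Thus the continuous function $\Psi(t)-C_*\ln t$ is touched from below at every point by a $C^2$ function whose second derivative there is nonnegative. Such a function is convex. Otherwise, adding a suitable affine function and a small positive multiple of $t^2$ would produce an interior maximum, which the touching function excludes.

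The slopes $\mathcal F_t-C_*/t$ of the touching functions are subgradients, so they do not decrease with $t$. Using $D=-\Lambda v$, we find

$$\mathcal F_t=J+R'\int(\varphi-z\varphi')n\,dx,$$

and the last term lies in $[0,\Lambda/t]$. Both assertions follow. ∎

*Proof of part (b) of the Theorem.* Take $\Lambda=2M/\Omega=4\rho T+o(1)$, so that every maximizer has $|v|\le\Omega/2$. Fix $t_0$, independently of Ω, with

$$t_0-1\ge4(T+3),\qquad \frac{C_0(2+4\rho T)^3}{t_0-1}\le\frac{\mathcal I}{2}.$$

By (11), for large Ω there is $t_1\in[t_0-1,t_0]$ with $\|U(t_1)-U_{\rm app}(t_1)\|_\infty\le1$. Below, $C$ may depend on ε and κ, but not on Ω or $t$.

The symmetry $U=U^\sharp$ gives $\int j=0$. Since $|\vartheta|\le1$,

$$\Omega\int\vartheta j=\Omega\int\Big(\vartheta-\frac DM\Big)j\le K+\frac{\Omega^2}2\Big(M-\frac{D^2}M\Big).$$

Hence at all times

$$K(t)\ge\Omega J(t)-\tfrac12M\Omega^2 .\tag{22}$$

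At $t_1$ this is almost an equality. Indeed, $\vartheta=\mathrm{sgn}\,x$ for $|x|\ge3\Omega t_1/4$, so Lemma 1 gives

$$K-\Omega J+\tfrac12M\Omega^2=\tfrac12\|U_x-i\Omega\vartheta U\|^2+\frac{\Omega^2}2\int(1-\vartheta^2)n-\frac{\Omega^2D^2}{4M}\le C .\tag{23}$$

Combining (20), (22) and (23), we obtain

$$K(t)\ge K(t_1)-\tfrac12\mathcal I\Omega-C\qquad\text{for all }t\ge t_1 .\tag{24}$$

Now consider

$$V_1=V+\frac{3n}{16}=\frac n3\Big(n-\frac34\Big)^2-(2-n)ab .$$

At time $t_1$ the field is uniformly bounded and the supports of $A$ and $B$ are disjoint. By (11),

$$\int V_1\,dx=2\Omega\Big[\frac{\rho T}3\Big(\rho-\frac34\Big)^2-(2-\rho)\mathcal I\Big]+O(\sqrt\Omega).$$

The first term in the bracket is $O(\varepsilon^4\ln(1/\varepsilon))$, while $2-\rho\ge8/7$ and $\mathcal I\ge c$. So $\int V_1\le-2\mathcal I\Omega$ at $t_1$, for small ε and large Ω. Since $K+\int V_1$ is conserved, (24) yields

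$$\int V_1\,dx\le-\mathcal I\Omega\qquad\text{for all }t\ge t_1 .$$

Because $ab\le n^2/4$, the inequality $V_1<0$ requires $7n^2-12n+9/4<0$, that is, $3/14<n<3/2$. Also $V_1\ge-2ab$ everywhere. The two half-lines contribute equally, so

$$\int_{x>0,\ \frac3{14}<n<\frac32}ab\,dx\ge\frac{\mathcal I\Omega}4 .\tag{25}$$

As $M=2\rho T\Omega+o(1)$, this is (9).

It remains to show that these waves run away. Since $n$ is even, $\int|x-vt|\,n=\int\max(|x|,|v|t)\,n$. Together with $|v|-v^2/\Omega\le\Omega/4$, this gives

$$\frac{\Psi(t)}t-\frac M{\sqrt t}\le\int\max\Big(\frac{|x|}t,\frac\Omega4\Big)n\,dx\le\frac{\|xU\|^2}{2\Omega t^2}+\frac{M\Omega}2-\frac\Omega8\int_{|x|\le\Omega t/2}n\,dx .$$

By Lemma 2 and (23), the lower limit of the left side is at least $K(t_1)/\Omega+M\Omega/2-C$. On the right, $\frac d{dt}\|xU\|\le\sqrt{2K}$. Moreover $K(t)\le K(t_1)+3M/7$, because $V\ge-3n/7$ and $\int V\le0$ at $t_1$. Consequently

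$$\limsup_{t\to\infty}\int_{|x|\le\Omega t/2}n\,dx\le\frac C\Omega .$$

In (25) the integrand is at most $3n/8$, so for large $t$ the region $x\le\Omega t/2$ contributes only $O(1/\Omega)$. After decreasing $c$, this proves the last assertion. ∎
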